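\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,xcolor}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathcal{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Camb}{\textup{Camb}}
\newcommand{\Tam}{\textup{Tam}}
\newcommand{\dfn}[1]{\textcolor{blue}{\emph{#1}}}

\title{The Expected Absorbing Time of Ungarian Markov Chains\\ on Cambrian Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Defant and Li showed that the Ungarian Markov chain on a Cambrian lattice of classical type and rank $n$ is absorbed after $O(n)$ steps on average. Shen proved a lower bound of $n^{1-o(1)}$ for one such lattice, the Tamari lattice. We determine the expected absorbing time, up to constant factors, for every Cambrian lattice of type $A$ or $B$. The answer is an explicit function of the orientation of the Coxeter graph, and it ranges from $\log n$ to $n$. It is linear exactly when the orientation has a directed path of linear length. It is logarithmic for the bipartite orientations, and indeed for almost all orientations.
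\end{abstract}

\section{Introduction}

Fix $p\in(0,1)$ and put $q=1-p$. Let $x$ be an element of a finite lattice $\mathcal L$. A \dfn{random Ungar move} selects each element covered by $x$ independently with probability $p$, and replaces $x$ by the meet of $x$ and the selected elements. Repeating this move gives the \dfn{Ungarian Markov chain} of Defant and Li \cite{DL}, a randomized form of pop-stack sorting. We start the chain at the maximal element $\hat1$, write $T$ for the number of steps it takes to reach the minimal element $\hat0$, and set $\E_p(\mathcal L)=\mathbb E[T]$.

The Cambrian lattices of Reading \cite{R06} are among the main examples in \cite{DL}. There is one for each orientation of the Coxeter graph of a finite Coxeter group, and the Tamari lattice $\Tam_n$ comes from the linear orientation in type $A_{n-1}$. By a comparison with last-passage percolation, Defant and Li obtained the following bounds.

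\begin{theorem}[\cite{DL}]\label{thmDL}
A Cambrian lattice $\mathcal L$ satisfies $\E_p(\mathcal L)\le\frac{2+2\sqrt q}{p}n+o(n)$ in type $A_n$, and $\E_p(\mathcal L)\le\frac{3+3\sqrt q}{p}n+o(n)$ in type $B_n$.
\end{theorem}

They improved the constant for $\Tam_n$, and proposed the type $B$ Tamari lattices and the bipartite Cambrian lattices for further study. The only substantial lower bound that we know of is due to Shen.

\begin{theorem}[{\cite[Theorem 1.6]{Shen}}]\label{thmShen}
We have $\E_p(\Tam_n)\ge n\exp\big(-O_p((\log\log n)^4)\big)$.
\end{theorem}

One might expect all Cambrian lattices to behave alike. For instance, the longest orbit of the deterministic pop-stack operator has the same size for every orientation \cite{BDH}. We show that the random chain is very sensitive to the orientation, and we find its order of growth for each orientation in types $A$ and $B$.

\subsection{Ungarian Markov Chains on Cambrian Lattices}

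Let $n\ge2$. A word $\omega\in\{U,D\}^n$ determines a Cambrian lattice $\Camb(\omega)$ of type $A_{n-1}$ and a Cambrian lattice $\Camb^B(\omega)$ of type $B_n$; see Sections \ref{sBackground} and \ref{sTypeB}. The directions of the successive edges of the Coxeter graph are recorded by $\omega_2,\dots,\omega_{n-1}$ in type $A$ and by $\omega_2,\dots,\omega_n$ in type $B$. Every Cambrian lattice of these types arises in this way. Constant words give the Tamari lattices, and alternating words give the bipartite Cambrian lattices.

A \dfn{run} of a word is a maximal string of equal consecutive letters.

\begin{definition}
Let $I\subseteq[n]$ be an interval, and let $a_1,\dots,a_r$ be the lengths of the runs of the subword $\omega|_I$. Define
\[
\pi(I)=\prod_{j=1}^r\frac1{1+a_j}
\qquad\text{and}\qquad
\Lambda(\omega)=\max\Big\{m\ge1:\sum_{|I|=m}\pi(I)\ge1\Big\},
\]
where the sum is over all intervals $I\subseteq[n]$ of size $m$.
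\end{definition}

Our main result is the following.

\begin{theorem}\label{thmMain}
For each $p\in(0,1)$ there are constants $c,C>0$ with the following property. For every $n\ge2$ and every $\omega\in\{U,D\}^n$, both $\mathcal L=\Camb(\omega)$ and $\mathcal L=\Camb^B(\omega)$ satisfy
\[
c\,\Lambda(\omega)\le\E_p(\mathcal L)\le C\,\Lambda(\omega).
\]
\end{theorem}

\begin{corollary}\label{corMain}
Let $\mathcal L$ be either of these lattices.
\begin{enumerate}[(a)]
\item If $\omega$ is alternating, then $\E_p(\mathcal L)=\Theta_p(\log n)$.
\item If $\omega$ is uniformly random, then $\E_p(\mathcal L)=\Theta_p(\log n)$ with probability $1-o(1)$.
\item If every run of $\omega$ has length $a$, then $\E_p(\mathcal L)=\Theta_p\big(a\log n/\log(1+a)\big)$.
\item Along a sequence of words, $\E_p(\mathcal L)=\Theta_p(n)$ if and only if the longest run has length $\Theta(n)$.
\end{enumerate}
\end{corollary}

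Thus the bounds of Theorem \ref{thmDL} are exponentially too large for almost all Cambrian lattices. Parts (a) and (d) give the order of growth for both families proposed in \cite{DL}, and (d) also removes the loss in Theorem \ref{thmShen}. We do not determine leading constants, and we do not treat type $D$.

The formula has the following meaning. Up to a change of exponent, $\pi(I)$ is the probability that the part of the system lying over $I$ fuses into a single piece before it is cut apart. Such a piece can take about $|I|$ steps to dismantle. The number $\Lambda(\omega)$ is the largest scale at which this is likely to happen somewhere.

Section \ref{sPrelim} collects properties of $\Lambda$ and deduces Corollary \ref{corMain}. Section \ref{sBackground} describes Ungar moves on triangulations. Sections \ref{sUpper} and \ref{sLower} prove the upper and lower bounds in type $A$, and Section \ref{sTypeB} transfers them to type $B$.

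\section{Preliminaries}\label{sPrelim}

The letters $c$ and $C$ denote positive constants that may change from line to line. These, and all implied constants, depend only on $p$. Step $t$ of a chain leads from time $t-1$ to time $t$.

\subsection{Probabilistic Background}

A \dfn{coin} is a Bernoulli variable with parameter $p$. Our chains use a fresh family of independent coins at each step. Suppose that at each step we name some distinct coins of that step, by a rule that depends only on the past. Then the named coins are again independent. If the object that a named coin should belong to does not exist, we toss a dummy coin in its place.

We use the Chernoff and Hoeffding bounds freely. We also use the following standard estimate. Let $(S_t)$ be a random walk with $S_0=m\ge0$, whose increments are differences of two independent coins. Then for $t\ge1$,
\begin{equation}\label{eqWalk}
ct^{-1/2}\le\PP(S_1,\dots,S_t\ge0)\le C(m+1)t^{-1/2}.
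\end{equation}

\subsection{Background on Words}

Write $\Lambda=\Lambda(\omega)$, let $a^*$ be the length of the longest run of $\omega$, and put $Z_s(m)=\sum_{|I|=m}\pi(I)^s$.

\begin{lemma}\label{lemWords}
Let $k,m,M$ be positive integers and let $s,s'\ge0$.
\begin{enumerate}[(a)]
\item We have $a^*\le2\Lambda+1$, $n\le4^{\Lambda+1}$, and $\Lambda\le a^*\log n/\log(1+a^*)$.
\item We have $Z_{s+s'}(m)\le(1+m)^{-s'}Z_s(m)$.
\item If $2m\ge a^*$ and $M\ge3km$, then $Z_s(M)\le Z_{ks}(m)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $2^{-|I|}\le\pi(I)\le1/(1+|I|)$, which gives (b). For $m=\Lambda+1$ it also gives $(n-m+1)2^{-m}\le Z_1(m)<1$, so $n\le4^m$. Counting only intervals inside a longest run gives $(a^*-m+1)/(1+m)<1$, so $a^*<2m$. Since $\log(1+a)/a$ is decreasing, $\pi(I)\le(1+a^*)^{-|I|/a^*}$. Together with $Z_1(\Lambda)\ge1$, this gives the last part of (a).

For (c), choose in each interval $I$ of size $M$ subintervals $I_1,\dots,I_k$ of size $m$, at fixed offsets and separated by $2m$ letters. No run meets two of them, so
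\[
\pi(I)^s\le\prod_{j=1}^k\pi(I_j)^s\le\frac1k\sum_{j=1}^k\pi(I_j)^{ks}.
\]
Now sum over $I$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corMain} assuming Theorem \ref{thmMain}]
Parts (a) and (d), the lower bound in (b), and the upper bound in (c) follow from Lemma \ref{lemWords}(a). For a random word, $\pi(I)\le2^{-r}$ gives $\mathbb E[Z_1(m)]\le n(3/4)^{m-1}$. Summing over $m\ge10\log n$ finishes (b).

For the lower bound in (c), let $y=\log n/\log(1+a)$, so that $y\le n/a$. If $y\le10$, use $\Lambda\ge a/3$. Otherwise an interval of size $m=\lfloor ay/4\rfloor\le n/4$ meets at most $y/4+2\le y/2$ runs. Hence $Z_1(m)\ge\frac34n^{1/2}\ge1$.
\end{proof}

\section{Background on Cambrian Lattices}\label{sBackground}

\subsection{Triangulations}

Let $Q$ be a convex polygon with vertices $0,1,\dots,n+1$, where vertex $i$ has abscissa $i$. The vertices $0$ and $n+1$ lie on the horizontal axis. A vertex $i\in[n]$ lies above the axis and is called \dfn{upper} if $\omega_i=U$; otherwise it lies below and is called \dfn{lower}. An \dfn{edge} of a triangulation is one of its diagonals or a side of $Q$. We write edges as $ij$ with $i<j$, and call $j-i$ the \dfn{length}.

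A diagonal of a triangulation $x$ is \dfn{active} if flipping it produces a diagonal of larger slope. The lattice $\Camb(\omega)$ consists of the triangulations of $Q$, and the elements covered by $x$ are the flips of its active diagonals \cite[Sections 4--6]{R06}. (Reading's convention is the mirror image of ours in the horizontal axis.)

An upper vertex lies above every chord whose ends are on either side of it, and a lower vertex lies below every such chord. So if a diagonal $\delta$ is surrounded by the quadrilateral with vertices $i<j<k<l$, we have the following rule.
\begin{equation}\label{eqRule}
\begin{gathered}
\text{If $j\in\delta$, then $\delta$ is active iff $j$ is upper. If $j\notin\delta$, then $\delta$ is active iff $j$ is lower.}\\
\text{If $k\in\delta$, then $\delta$ is active iff $k$ is lower. If $k\notin\delta$, then $\delta$ is active iff $k$ is upper.}
\end{gathered}
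\end{equation}
A half-turn preserves slopes, while exchanging upper with lower and left with right. We use this symmetry to pass from statements about $U$ to statements about $D$.

For $0\le i\le n$, let $\delta_i$ join the last upper vertex that is at most $i$ (or $0$ if there is none) to the first lower vertex greater than $i$ (or $n+1$ if there is none). Then $\delta_0$ and $\delta_n$ are sides, and $\delta_1,\dots,\delta_{n-1}$ form a triangulation. The two middle vertices of the quadrilateral around $\delta_i$ are $i$ and $i+1$. By \eqref{eqRule} all these diagonals are active, so this triangulation is $\hat1$. For an interval $I\subseteq[n]$, let $Q_I$ be the subpolygon between $\delta_{\min I-1}$ and $\delta_{\max I}$.

\subsection{Ungar Moves on Triangulations}

At each step we toss a coin for every diagonal of $Q$. An active diagonal is \dfn{selected} if its coin shows $1$. The \dfn{coins of $Q_I$} are those of the diagonals contained in $Q_I$, including the two that bound it.

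\begin{lemma}\label{lemMove}
An Ungar move replaces $x$ by the least triangulation that contains all unselected diagonals of $x$. A selected diagonal disappears and never returns. A diagonal created by a move is inactive immediately after that move.
\end{lemma}

\begin{proof}
The triangulations containing a given noncrossing set of diagonals form an interval, whose top is the join of its atoms; see \cite[Theorem 1.1]{R05} and \cite[Theorem 1.3]{R06}. The dual of a Cambrian lattice is Cambrian, so the bottom of such an interval is the meet of its coatoms.

Let $\mathcal F$ be the interval given by the unselected diagonals. The neighbors of $x$ in $\mathcal F$ are the flips of the selected diagonals. So $x$ is the top of $\mathcal F$ and these flips are its coatoms, which proves the first claim. Flipping a new diagonal stays in $\mathcal F$, which proves the third. Finally, let $x'$ be the flip of a selected diagonal $\delta$. The interval of triangulations containing $\delta$ contains $x$ but not $x'$, so it contains nothing below $x'$.
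\end{proof}

For an upper vertex $u$, let $L_uu$ and $uR_u$ be the lowest edges leaving $u$ to the left and to the right. They bound a triangle. Define $L_d$ and $R_d$ for a lower vertex $d$ in the same way, using the highest edges.

\begin{lemma}\label{lemWalker}
Let $u$ be upper. The edge $L_uu$ is never active, and $uR_u$ is active unless it is a side. After a move, $uR_u$ is the lowest of the old unselected edges leaving $u$ to the right. The same holds for a lower vertex $d$, with $dR_d$ and $L_dd$ in the roles of $L_uu$ and $uR_u$.
\end{lemma}

\begin{proof}
The vertex $u$ is third from the left in the quadrilateral around $L_uu$, and second in the one around $uR_u$. So the first assertion follows from \eqref{eqRule}. After a move $uR_u$ is active or is a side, so by Lemma \ref{lemMove} it is an old unselected edge.
\end{proof}

An edge $ij$ is \dfn{rising} if $i$ is not upper and $j$ is not lower. A diagonal $ij$ \dfn{spans} an interval $I\subseteq[n]$ if $i<\min I$ and $j>\max I$. Such a diagonal crosses every diagonal that joins an upper and a lower vertex of $I$.

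\begin{lemma}\label{lemRising}
If a rising diagonal $il$ is active, then its flip is a rising diagonal $jk$ with $i<j<k<l$. Consequently, if $x$ has a rising diagonal with both ends in $I$, then no triangulation $y\le x$ has a diagonal spanning $I$.
\end{lemma}

\begin{proof}
By \eqref{eqRule}, $i$ is not the second vertex of the surrounding quadrilateral and $l$ is not the third. So they are the first and the fourth. By \eqref{eqRule} again, the second is lower and the third is upper. It follows that every $y\le x$ has a rising diagonal with both ends in $I$.
\end{proof}

\section{Proof of the Upper Bound in Theorem \ref{thmMain}}\label{sUpper}

We show that long diagonals are unlikely to appear, and that the chain is fast when they do not.

\begin{lemma}\label{lemSpan}
There is a constant $\theta>0$ such that, for every interval $I\subseteq[n]$, the probability that a diagonal spanning $I$ ever appears is at most $(1+|I|)^C\pi(I)^\theta$.
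\end{lemma}

\begin{proof}
Call this probability $P$, and let $r$ be the number of runs of $\omega|_I$.

\medskip\noindent\emph{Step 1: the number of runs.}
Suppose $r\ge3$. Then $\omega|_I$ has a factor $UD$, whose two vertices are joined in $\hat1$, so $I$ is not spanned at time $0$. It also has at least $(r-2)/2$ factors $\omega_i\omega_{i+1}=DU$. For each of them, the flip of $\delta_i$ is the rising diagonal from $i$ to $i+1$. If such a $\delta_i$ is selected at step $1$, then $I$ is never spanned, by Lemma \ref{lemRising}. Thus, for all $r$,
\begin{equation}\label{eqShortRuns}
P\le q^{(r-2)/2}.
\end{equation}

\noindent\emph{Step 2: cutting a run.}
Consider the $U$-runs of $\omega|_I$ other than its first and last runs. Let $\rho$ be one of them, and let $d\in I$ be the lower vertex that follows it. The diagonals $ud$ with $u\in\rho$ belong to $\hat1$, and by Lemma \ref{lemWalker} each stays active until it is selected. Say that $\rho$ is \dfn{alive} while one of them remains.

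Let $\rho'$ be another such run to the left of $\rho$, and suppose both are alive. Let $z$ be the leftmost neighbor of $d$ in $\rho$. Let $y_1>\dots>y_Y$ be the neighbors of $d$ that lie to the left of $\rho$ and are not lower, and put $y_0=z$. Let $e$ be the leftmost lower neighbor of $d$. The current triangulation contains the triangles $\{y_i,y_{i-1},d\}$ for $1\le i\le Y$, and the triangle $\{y_Y,e,d\}$. Their edges cannot cross a surviving diagonal of $\rho'$, so all their vertices lie in $I$.

For $1\le i<Y$ we have $R_{y_i}=d$, so $y_id$ is active. If $Y=1$, then $y_1d$ is active by \eqref{eqRule}, and its flip is the rising diagonal $ez$. If $Y=0$, then $ez$ is already present.

Say that $\rho$ is \dfn{cut} at a step if both runs are alive before that step, and either $Y=0$, or $Y=1$ and $y_1d$ is selected. In that case $I$ is never spanned. Indeed, $zd$ is present at all earlier times, and Lemma \ref{lemRising} applies at all later times.

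While both runs are alive and $Y\ge1$, name the following coins at step $t$. Let $\eta_{i,t}$ be the coin of $y_id$ for $1\le i<Y$, let $\eta'_t$ be the coin of $y_Yd$, and let $\eta''_t$ be the coin of the edge joining $y_Y$ and $e$. Complete these to infinite arrays with dummy coins.

Suppose both runs are still alive after step $t$. All diagonals in the new list $y_1d,y_2d,\dots$ except the last are active, so by Lemma \ref{lemMove} they are old. This has two consequences.
\begin{itemize}
\item The new value of $Y$ is at most $2+\#\{1\le i<Y:\eta_{i,t}=0\}$.
\item If $\eta_{i,t}=1$ for all $1\le i<Y$ and $\eta'_t=\eta''_t=0$, then the new value of $Y$ is $1$. Indeed, $y_Yd$ survives, and it is still last in the list because any further member would cross the edge joining $y_Y$ and $e$.
\end{itemize}
Define $\hat Y_0=1$ and $\hat Y_t=2+\#\{1\le i<\hat Y_{t-1}:\eta_{i,t}=0\}$. Initially $Y=1$, so $Y\le\hat Y$ while both runs are alive and $\rho$ has not been cut. Let $\sigma$ be the first $t$ such that
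\[
\eta_{i,t}=1\text{ for all }1\le i<\hat Y_{t-1},\qquad \eta'_t=\eta''_t=0,\qquad \eta'_{t+1}=1.
\]
If both runs are alive at time $\sigma$, then $\rho$ is cut by step $\sigma+1$.

We have $\mathbb E[\hat Y_t\mid\hat Y_{t-1}]\le2+q\hat Y_{t-1}$, and this is at most $(1-p/2)\hat Y_{t-1}$ when $\hat Y_{t-1}\ge4/p$. So the return times of $\hat Y$ to $[1,4/p]$ have exponential tails. After each visit, the pattern defining $\sigma$ occurs with probability at least $c$. Hence $\PP(\sigma\ge t)\le Ce^{-ct}$.

\medskip\noindent\emph{Step 3: many runs.}
Let $A$ be a large constant. List the runs from Step 2 that have length at least $A$ in decreasing order of length. Pair the first with the second, the third with the fourth, and so on. Let $b_j$ be the smaller length in pair $j$, and put $t_j=\lfloor\frac12\log_{1/q}b_j\rfloor$. Let $\sigma_j$ be the variable of Step 2 for this pair. Let $B_j$ be the event that one of its two runs is not alive at time $t_j$.

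If $I$ is ever spanned, then for every $j$ either $B_j$ occurs or $\sigma_j\ge t_j$. The events $B_j$ are independent, and
\[
\PP(B_j)\le2(1-q^{t_j})^{b_j}\le2e^{-\sqrt{b_j}}.
\]
The variables $\sigma_j$ are also independent of one another, because different pairs name different coins. To see this, note that each edge named for $\rho$ joins a lower vertex to some $y_i$ with $i\ge1$. This $y_i$ lies to the left of $\rho$, but not to the left of any earlier run that is alive.

Sum over the set of indices $j$ for which $B_j$ is required to occur, and use $\PP(E\cap E')\le\sqrt{\PP(E)\PP(E')}$. For $A$ large enough, this gives
\[
P\le\prod_j\Big(\sqrt{\PP(B_j)}+\sqrt{\PP(\sigma_j\ge t_j)}\Big)\le\prod_jb_j^{-c}.
\]
Let $\Sigma_U$ be the sum of the logarithms of the lengths of the listed runs. The choice of pairs gives $2\sum_j\log b_j\ge\Sigma_U-\log|I|$. By symmetry, the same argument applies to the analogous sum $\Sigma_D$ for $D$-runs. Together with \eqref{eqShortRuns}, we obtain
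\[
\log(1/P)\ge c\max\{r-2,\ \Sigma_U-\log|I|,\ \Sigma_D-\log|I|\}.
\]
Since $\log(1/\pi(I))\le r\log(1+A)+\Sigma_U+\Sigma_D+2\log(1+|I|)$, the lemma follows.
\end{proof}

\begin{lemma}\label{lemFast}
Let $M\ge\log n$ be an integer. The probability that $T>CM$ and no diagonal of length greater than $M$ ever appears is at most $Ce^{-M}$.
\end{lemma}

\begin{proof}
Work on the event that no such diagonal appears. For an upper vertex $u$, the edge $uR_u$ is active until it becomes a side, and this takes at most $M$ selections. The same holds for $L_dd$ when $d$ is lower. By a Chernoff bound and a union bound, all these edges are sides at some time $t_1=O(M)$, except with probability $e^{-M}$. From then on every diagonal is rising.

Now count $0$ as lower and $n+1$ as upper. Write $i^-$ and $i^+$ for the previous and next vertices of the same kind as $i$. By Lemma \ref{lemRising} and \eqref{eqRule}, a diagonal $du$ is active exactly when $d^+<u^-$ and the edges $du^-$ and $d^+u$ are present. No two active diagonals lie in a common triangle, so a move consists of separate flips $du\to d^+u^-$.

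We trace activity backwards, as in last-passage percolation. Suppose $du$ is active at a time $s>t_1$. If it was active at time $s-1$, then its coin at step $s$ showed $0$. Otherwise $du^-$ or $d^+u$ was created at step $s$, so one of the two longer diagonals $d^-u$ and $du^+$ was active at time $s-1$.

If $T>t_1+t$, we can repeat this $t$ times, starting from a diagonal that is active at time $t_1+t$. The second alternative occurs at most $M$ times. The probability that the coins allow such a sequence is at most
\[
(n+2)^2\sum_{j\le M}\binom tj2^jq^{t-j}.
\]
This is at most $e^{-M}$ when $t$ is a large enough constant multiple of $M$.
\end{proof}

\begin{proof}[Proof of the upper bound in type $A$]
Put $m=\Lambda+1$ and $M=3km$, where $k\ge1/\theta$ is an integer. A diagonal of length greater than $M$ spans an interval of size $M$. By Lemmas \ref{lemSpan} and \ref{lemWords}, and since $Z_1(m)<1$, such a diagonal appears with probability at most
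\[
(1+M)^CZ_\theta(M)\le(1+M)^CZ_{k\theta}(m)\le(3k)^C(1+m)^{C+1-k\theta}.
\]
Also $M\ge\log(2n)$ by Lemma \ref{lemWords}(a). So Lemma \ref{lemFast} gives $\PP(T>Ck\Lambda)\le Ce^{-ck}$ for all $k$, and therefore $\mathbb E[T]\le C\Lambda$.
\end{proof}

\section{Proof of the Lower Bound in Theorem \ref{thmMain}}\label{sLower}

\subsection{Proof Outline}

The chain can be slow for two reasons. An interval containing many runs may fuse, which is a rare event. A single long run is slow with probability bounded away from zero.

\begin{lemma}\label{lemInterval}
There is a constant $C_1$ such that for every interval $I\subseteq[n]$ there is an event of probability at least $\pi(I)^{C_1}$ on which $T\ge c|I|$. This event depends only on the coins of $Q_I$ and on dummy coins.
\end{lemma}

\begin{lemma}\label{lemRun}
If $\omega$ has a run of length $a$, then $\PP(T\ge ca)\ge c$.
\end{lemma}

In both proofs we create a large ordered tree, and show that its root must discard a linear number of descendants one at a time. The tree dynamics are those described by Shen for $\Tam_n$ \cite[Section 4.2]{Shen}. We also use two ideas from \cite[Heuristics 5.1 and 5.2]{Shen}. Passing a large subtree multiplies the elapsed time by at least a constant, and by a random walk comparison it typically squares the elapsed time. For Lemma \ref{lemRun}, we add a branching construction that creates large subtrees faster than the root can pass them.

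\subsection{Proof of the Lower Bound Assuming Lemmas \ref{lemInterval} and \ref{lemRun}}

Put $k=\lceil C_1\rceil+1$ and $m=\lfloor\Lambda/(3k)\rfloor$. If $m<a^*$, then $\Lambda<3ka^*$ and Lemma \ref{lemRun} suffices. Otherwise Lemma \ref{lemWords} gives
\[
1\le Z_1(\Lambda)\le Z_k(m)\le(1+m)^{-1}Z_{C_1}(m).
\]
Group the intervals of size $m$ by the residue of $\min I$ modulo $m+1$. In some group, $\sum\pi(I)^{C_1}\ge1$. Two intervals of this group are separated by at least one letter, so their polygons $Q_I$ share at most one vertex. The corresponding events of Lemma \ref{lemInterval} are therefore independent, and one of them occurs with probability at least $1-1/e$. Hence $\mathbb E[T]\ge c\Lambda$.\qed

\subsection{Ordered Trees}

Suppose that at some time $v$ and $w=R_v$ are both upper. Renumber the upper vertices from $v$ to $w$ by consecutive integers. For $u\in[v,w)$, the intervals $[u,R_u)$ are nested or disjoint. They are the subtrees of an ordered tree with root $v$. A vertex $u$ is a \dfn{leaf} if $R_u=u+1$, and $u$ \dfn{rings} when the coin of $uR_u$ shows $1$.

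If $u$ is not a leaf, then the triangle above $uR_u$ has the last child $z$ of $u$ as its apex. The edge $uz=L_zz$ is inactive. So by Lemma \ref{lemWalker} the vertices of $[v,w)$ evolve as follows, whatever happens elsewhere.
\begin{equation}\label{eqTree}
\text{When a non-leaf $u$ rings, $R_u$ becomes the least $z>u$ with $R_z=R_u$.}
\end{equation}
All updates use the values from before the step. We say that $u$ \dfn{sheds} $z$. The chain is not absorbed until $v$ is a leaf, and the vertices of $(v,w)$ evolve without reference to $v$.

A vertex $x\in(v,w]$ is a \dfn{break} if $R_u\le x$ for all $u\in(v,x)$. A break remains a break. The vertex $R_v$ is a break, and when $v$ sheds a child, $R_v$ moves to the preceding break. When a non-leaf break in $(v,w)$ rings, its last child becomes a new break.

A \dfn{block} is an interval $[x,x')\subseteq(v,w)$ such that $R_u\le x'$ for all its vertices $u$. The root \dfn{enters} this block at time $s$ if $R_v(s)=x'$. It \dfn{skips} in the block if it then sheds a non-leaf that belongs to the block.

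\begin{lemma}\label{lemSquare}
Let $\ell\ge w-v$ be large, and put $\lambda=\lceil12p^{-2}\log\ell\rceil$. Fix a family of disjoint blocks at time $0$. Outside an event of probability at most $1/\ell$, the following hold up to time $\ell$.
\begin{enumerate}[(a)]
\item The root skips in at most $\log_2\log_2\ell$ of the blocks that it enters at times $s\ge2\lambda$.
\item It skips in no block that it enters at a time $s\ge\ell^{2/3}$.
\end{enumerate}
The exceptional event is independent of the rings of $v$ in the first $2\lambda$ steps.
\end{lemma}

\begin{proof}
Let $\nu_u(s,t)$ count the rings of $u$ in the steps of $(s,t]$. By Hoeffding's inequality, outside an event of probability $1/\ell$ we have
\[
|\nu_u(s,t)-p(t-s)|\le\sqrt{3(t-s)\log\ell}
\]
for all $u$ and all $0\le s\le t\le\ell$. For $u=v$ we require this only when $s\ge2\lambda$.

Suppose the root enters $[x,x')$ at a time $s\ge2\lambda$, and first skips in it at step $t+1\le\ell$ by shedding $z$. In between it sheds only leaves, while every earlier ring of $z$ has decreased $R_z$. Hence
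\[
x'-\nu_v(s,t)=R_v(t)=R_z(t)\le x'-\nu_z(0,t).
\]
This gives $ps\le2\sqrt{3t\log\ell}$, so $t/\lambda\ge(s/\lambda)^2$. Part (b) follows. By induction, skipping in $j$ blocks takes until time at least $2^{2^j}\lambda$, which gives (a).
\end{proof}

\subsection{Proof of Lemma \ref{lemInterval}}

Since $T\ge1$, we may assume that $|I|$ is large. By symmetry, assume that the number $\ell$ of upper vertices in $I$ is at least $|I|/2$. Shrink $I$ so that $v=\min I$ and $w=\max I$ are upper; this does not decrease $\pi(I)$. Let $r$ be the number of runs of $\omega|_I$, and put $W=\log(1/\pi(I))$. Then $r=O(W)$ and $\log\ell\le W$. We construct an event of probability $e^{-O(W)}$.

\medskip\noindent\emph{Step 1: the strip.}
We maintain a strip of triangles from $\delta_{v-1}$ to $\delta_w$. Initially it consists of the triangles of $\hat1$ in $Q_I$. The edges that separate its triangles, together with the two end edges, are its \dfn{rungs}. Each rung $ij$ has $i$ not lower and $j$ not upper. A triangle has type $U$ if its two rungs share their right end, and type $D$ if they share their left end. So the strip initially spells $\omega|_I$.

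By Lemma \ref{lemWalker}, the third edge of each triangle is inactive. By the same lemma, the rung inside a factor $UU$, $DD$ or $UD$ is active. Flipping it has the effect
\[
UU\to U,\qquad DD\to D,\qquad UD\to DU.
\]
Selecting several rungs inside a string of equal letters performs all the corresponding mergers. Call the words $U$, $D$ and $DU$ \dfn{reduced}. Two adjacent reduced words can be \dfn{fused} into one in two steps: swap the factor $UD$ if there is one, and then merge equal neighbors.

\medskip\noindent\emph{Step 2: building a tree.}
Set the first triangle aside, and divide the rest of the strip into \dfn{pieces}, one for each run. The initial rungs inside these pieces are \dfn{free}. They are selected at independent geometric times, and a run is reduced once all its free rungs have been selected.

For a run of length $a_j$, this happens by time $f_j=\lceil\log_{1/q}(2a_j)\rceil$ with probability at least $1/2$. Require this for every run, at a cost of at most a factor $2^{-r}$. Note that $\sum_jf_j=O(W)$.

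We prescribe the coins of all other rungs. In each round of two steps, fuse as many disjoint pairs of adjacent reduced pieces as possible, and select no other non-free rung. When a single reduced piece remains, fuse the first triangle with it. The last merger gives $R_v=w$.

If a round has $\alpha$ fusions and $\beta$ unreduced pieces, then it has at most $2\alpha+2\beta+1$ pieces, and $\alpha+\beta\ge1$. Over all rounds, $\sum\alpha\le r$ and $\sum\beta\le\sum_jf_j$. So we prescribe $O(W)$ coins. Given the free coins, this costs a factor $e^{-O(W)}$.

We now have a tree with root $v$ and $\ell-1$ vertices. Call a vertex $u\ne v$ \dfn{large} if its subtree has more than $\ell/\log\ell$ vertices at this moment, and \dfn{small} otherwise. Suppose $u$ is large and is not last in its run. Then the next $\lfloor\ell/\log\ell\rfloor$ rungs after $\delta_u$ were free rungs of the same run, and all were selected strictly before $\delta_u$. This has probability at most $(\log\ell)/\ell$, and our requirement on the run at most doubles that probability. By Markov's inequality, with conditional probability at least $1/2$ there are at most $N=r+\lceil4\log\ell\rceil$ large vertices. Require this as well.

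\medskip\noindent\emph{Step 3: protecting the large vertices.}
At each time, let the \dfn{guard} be the rightmost break that is a large non-leaf. If there is no guard, then there are no large non-leaves, and there is nothing more to protect. Let $G$ count the breaks strictly between the guard and $R_v$. The root cannot shed a large non-leaf while $G\ge1$.

Consider a step in which $G\ge1$ or $v$ does not ring. A ring of $v$ removes one counted break, and a ring of the guard adds one. The guard moves to the right only when a large vertex of its own subtree becomes a break. Even then, the previously counted breaks remain to its right. So $G$ changes by at least
\[
\mathbf 1[\text{the guard rings}]-\mathbf 1[v\text{ rings}]-\mathbf 1[\text{some large vertex becomes a break}].
\]
The last indicator is nonzero at most $N$ times in total.

Require that for $N+1$ steps the guard rings and $v$ does not. Reset the time to $0$. Require next that $v$ does not ring for $2\lambda$ steps, where $\lambda$ is as in Lemma \ref{lemSquare}. These requirements cost a factor $e^{-O(W)}$. Finally, count rings from time $2\lambda$ onward, and require that for $\ell$ steps $v$ never has more rings than the guard. By \eqref{eqWalk}, this has conditional probability at least $c\ell^{-1/2}$.

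Under these requirements, $G\ge1$ from time $0$ to time $\ell$ whenever there is a guard. So the root sheds no large non-leaf.

Take as blocks the maximal small subtrees of the tree from Step 2. Each subtree that the root sheds is a large leaf or lies in one block, so the root enters each block before shedding any of it. Remove the exceptional event of Lemma \ref{lemSquare}, whose conditional probability is at most $1/\ell$. On what remains, by time $\ell/2$ the root has lost at most
\[
\frac\ell2+\frac{\ell}{\log\ell}\log_2\log_2\ell<\ell-2
\]
descendants. Hence $T\ge\ell/2$. Only coins of $Q_I$ and dummy coins have been used.\qed

\subsection{Proof of Lemma \ref{lemRun}}

We may assume that $a$ is large and that the run consists of upper vertices. Renumber them $1,\dots,a$. Let $g_u$ be the first step at which $u$ rings; we say that $u$ is \dfn{released} at that step.

Give independent rings to all other integers as well, and run rule \eqref{eqTree} on $\mathbb Z$, starting from $R_u=\infty$ for every $u$. At its release, $u$ receives the value $R_u=\min\{z>u:g_z\ge g_u\}$. By Lemma \ref{lemWalker}, the same is true in the Ungarian chain whenever $u$ and this $z$ lie in the run. From then on the two processes agree on $[u,z)$. We may therefore work with the process on $\mathbb Z$.

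Shift time so that the process starts at time $-\tau$, where $\tau=\lceil\log_{1/q}a\rceil$. Put $V_h=\{u:g_u\ge-h\}$. Each vertex belongs to $V_h$ independently, with probability at most $Cq^{-h}/a$.

We will follow \dfn{tokens}. A token at position $X$ is \dfn{carried} by the largest non-leaf $u$ with $R_u=X$, and it moves to $X-1$ when its carrier rings. The last child of the carrier is a leaf, so a ring also moves $R_u$ to $X-1$. As long as no carrier becomes a leaf, the token thus has a carrier, its carriers are nondecreasing, and it moves left with probability $p$ at each step.

\begin{definition}
A vertex $x\in V_h$ is \dfn{$h$-regular} if the following hold.
\begin{enumerate}[(i)]
\item Every vertex of $[x-4h^5,x)$ is a leaf at time $-h^6$.
\item At time $h$, every non-leaf $u$ with $x-3h^5\le R_u\le x$ belongs to $V_{h^6}$.
\item At time $h$, for each integer $m\in[h^2,h^4]$ there is a non-leaf $u$ with $pm/2\le x-R_u\le3m$ and $[u,x)\cap V_h=\varnothing$.
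\end{enumerate}
\end{definition}

By (i), after time $-h^6$ a token keeps a carrier for as long as it stays in $[x-3h^5,x]$.

\begin{lemma}\label{lemRegular}
Let $h$ be a large integer with $h^6\le\sqrt{\log a}$. With probability at least $1-e^{-h}$, every vertex of $V_h\cap[1,a]$ is $h$-regular.
\end{lemma}

\begin{proof}
Fix $x$ and condition on $x\in V_h$. This affects only the rings of $x$. Every $u<x$ released before time $-h$ has $R_u\le x$ from its release onward.

Property (i) holds if each vertex of $[x-4h^5,x)$ rings more than $4h^5$ times by time $-h^6$. Since $\tau\ge ch^{12}$, this fails with probability at most $e^{-ch^{12}}$.

Suppose (i) holds and $u$ violates (ii). Then $g_u=-m$ for some $m>h^6$, and at that time $[u,R_u)$ contains $x-4h^5$. Vertices released at the same step receive disjoint intervals. So for each $m$ there is at most one candidate for $u$, and it is known at time $-m$. To violate (ii), it must ring at most $3h^5$ times in the next $m$ steps. The total probability of this is at most $\sum_{m>h^6}e^{-cm}$.

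For (iii), fix $m$. At each step of $(-2m,-m]$, the nearest unreleased vertex to the left of $x$ is released with probability $p$. Except with probability $q^m$, this happens at some such step. That vertex then receives the value $x$, and it is not a leaf if (i) holds. Start a token at $x$ at the first such time. Between $m$ and $3m$ steps pass before time $h$. So, except with probability $e^{-cm}$, the token has moved a distance between $pm/2$ and $3m$. Its carrier is the required vertex.

Thus $x$ fails to be regular with conditional probability at most $e^{-ch^2}$. The expected size of $V_h\cap[1,a]$ is at most $Cq^{-h}$, and the lemma follows.
\end{proof}

Let $\mathcal A$ be the event that there are $v\in[1,a/5]$, $x_0\in[2a/5,3a/5]$ and $w\in[4a/5,a]$ such that $g_v=g_w=0$, $g_{x_0}=-1$, and $g_u<-1$ for every other $u\in[1,a]$. Each triple works with probability at least $ca^{-3}$, and different triples give disjoint events. So $\PP(\mathcal A)\ge c_0$ for a constant $c_0>0$.

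On $\mathcal A$ we have $R_v(0)=w$, and both $x_0$ and $w$ are breaks of the resulting tree. The next lemma multiplies these breaks.

\begin{lemma}\label{lemSplit}
Let $h$ be as in Lemma \ref{lemRegular}. Condition on a history up to time $h$ in which $\mathcal A$ holds. Suppose that $x'<x$ are breaks at time $h$, that both lie in $V_h$, and that $x$ is $h$-regular. Then with probability at least $1-h^{-c}$, the set $(x',x)\cap V_{h^6}$ contains at least $11$ breaks at time $h^5$.
\end{lemma}

\begin{proof}
Consider times $t\in[h,h^5]$. For each $m$ as in (iii), start a token at time $h$ from the position $R_u$ given there. These tokens stay in $[x-3h^5,x]$, and their carriers lie in $(x',x)$.

Let $y_t$ be the last non-leaf break before $x$, and put $F_t=R_{y_t}(t)$. Then $F_t$ is the largest value of $R_u$ over the non-leaves $u\in(v,x)$, so no token is to the right of $F_t$. In particular $x-F_h\le3h^2$, and $F_t\ge x-3h^5$. By (i) and (ii), we have $x'\le y_t<x-4h^5$ and $y_t\in V_{h^6}$.

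In one step there are three possibilities.
\begin{itemize}
\item If $y_t$ does not ring, then $y$ and $F$ are unchanged.
\item If $y_t$ sheds a leaf, then $y$ is unchanged and $F$ drops by $1$.
\item If $y_t$ sheds a non-leaf, then $y$ increases and $F$ drops by at most $1$. Indeed, the largest non-leaf $u$ with $R_u=F_t$ lies in the subtree that is shed, remains a non-leaf, and loses at most one vertex.
\end{itemize}
It therefore suffices to show that $y$ changes at least $11$ times. Let $\bar F_t$ be $F_h$ minus the number of steps since time $h$ at which the current $y$ has rung. Then $\bar F$ moves left with probability $p$ at each step. Until the eleventh change, $\bar F_t\le F_t\le\bar F_t+10$.

Choose $\varepsilon>0$ with $(1+4\varepsilon)^{11}=5/4$. Put $t_i=\lfloor h^{4(1+4\varepsilon)^i}\rfloor$, so that $t_0=h^4$ and $t_{11}=h^5$. For $0\le i\le10$, put $m_i=\lceil t_i^{1/2+\varepsilon}\rceil$, and let $X^i_t$ be the position of the token with $m=m_i$.

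At time $h$, the difference $\bar F-X^i$ lies between $pm_i/2-3h^2\ge pm_i/3$ and $3m_i$. Both walks have the same drift. So by Hoeffding's inequality, $0<\bar F-X^i\le4m_i$ at time $t_i$, except with probability $h^{-c}$.

Suppose this holds and there have been at most $10$ changes by time $t_i$. Then $0<F-X^i\le4m_i+10$ at that time. The carrier of $X^i$ is at least $y_{t_i}$, because $y_{t_i}$ is a break to the left of the token. It differs from $y_{t_i}$, because $X^i\ne F$. Carriers never decrease, so until the next change the carrier and $y$ use different coins.

During this period, $F-X^i$ is a walk as in \eqref{eqWalk}, and it cannot become negative. The probability that there is no change in $(t_i,t_{i+1}]$ is therefore at most
\[
Cm_i(t_{i+1}-t_i)^{-1/2}\le Ct_i^{-\varepsilon}.
\]
A union bound over the eleven values of $i$ completes the proof.
\end{proof}

We now prove Lemma \ref{lemRun}. Let $h_0$ be a large constant, put $h_{k+1}=h_k^6$, and let $K$ be the largest index with $h_K\le\sqrt{\log a}$. Then $K\to\infty$ as $a\to\infty$, and
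\begin{equation}\label{eqK}
\log\log a\le2\cdot6^{K+1}\log h_0.
\end{equation}
On $\mathcal A$, call $[x_0,w)$ the block of generation $0$. By Lemmas \ref{lemRegular} and \ref{lemSplit}, we may divide each block of generation $k<K$ into $12$ blocks of generation $k+1$. The ends of the blocks of generation $k$ lie in $V_{h_k}$ and are breaks at time $h_k$. This construction fails with probability at most $\sum_k(e^{-h_k}+12^kh_k^{-c})$. We require two further properties.
\begin{enumerate}[(1)]
\item Every one of these blocks has at least $a^{2/3}$ vertices.
\item Every block of generation $k$ contains at least $pt/4$ breaks at each time $t\in[2h_k,\log^2a]$.
\end{enumerate}
If (1) fails, then two points of $V_{h_K}\cap[1,a]$ are within distance $a^{2/3}$. This has probability at most $a^{5/3}(Cq^{-h_K}/a)^2=o(1)$.

For (2), note that a block which contains a non-leaf contains a non-leaf break, and it gains a break whenever the first of these rings. A block with no non-leaf consists entirely of breaks. So by a Chernoff bound, the probability that (1) holds and (2) fails is at most $\sum_k12^kCe^{-ch_k}$.

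If $h_0$ is large enough, then $\mathcal A$ holds, the construction succeeds, and (1) and (2) hold, all with probability at least $c_0/2$. None of these events involves the rings of $v$ after time $0$. Let $k_1$ be a constant to be chosen below, and require that $v$ does not ring in $(0,2h_{k_1}]$. The resulting event still has probability bounded below by a positive constant.

Suppose the root enters a block of generation $k$ at a time $s\in[2h_k,\log^2a]$. It visits every break of that block, so by (2) it cannot reach the left end before time $(1+p/4)s$. Thus, for $t\le\log^2a$, it meets at most $C\log t$ blocks of generation $k$ between times $2h_k$ and $t$.

Let $n_k$ count the blocks of generation $k$ that are contained in the subtree of $v$ at time $2h_k$. Then
\[
n_{k_1}=12^{k_1}\qquad\text{and}\qquad n_{k+1}\ge12\big(n_k-C6^k\log h_0\big)\quad\text{for }k_1\le k<K.
\]
Choose $k_1$ so that $\sum_{k\ge k_1}C2^{-k}\log h_0\le1/2$. Then $n_K\ge12^K/2$. At time $\lfloor\log^2a\rfloor$, the subtree of $v$ still contains at least $12^K/2-C\log\log a$ blocks of generation $K$. By \eqref{eqK}, this number exceeds $\log_2\log_2a$ when $a$ is large.

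Finally, apply Lemma \ref{lemSquare} with $\ell=a$ and with time measured from $h_K$. Use the blocks of generation $K$ together with the block $[v+1,x_0)$. The exceptional event has probability $o(1)$.

If $R_v$ has not reached $x_0$ by time $a$, we are done. Otherwise, by Lemma \ref{lemSquare}(a), the root has crossed one of the remaining blocks of generation $K$ without skipping. By (1), this took at least $a^{2/3}$ steps. By Lemma \ref{lemSquare}(b), the root then does not skip in $[v+1,x_0)$ up to time $a$. That block has at least $a/5-1$ vertices, so $T\ge a/6$. This proves Lemma \ref{lemRun}.\qed

\section{Proof of Theorem \ref{thmMain} in Type $B$}\label{sTypeB}

Let $\bar\omega$ be the reverse of $\omega$ with $U$ and $D$ exchanged. The polygon of $\omega\bar\omega$ can be drawn centrally symmetric. The lattice $\Camb^B(\omega)$ is the sublattice of $\Camb(\omega\bar\omega)$ formed by the centrally symmetric triangulations. Its cover relations flip either the diameter or a symmetric pair of diagonals \cite[Section 7]{R06}.

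The two diagonals of a pair lie on opposite sides of the diameter. By Lemma \ref{lemMove}, flipping an active pair gives the meet of the two single flips. Hence the Ungarian chain on $\Camb^B(\omega)$ is the chain on $\Camb(\omega\bar\omega)$ in which symmetric diagonals share their coins.

If $I\subseteq[n]$, then $Q_I$ lies on one side of the diameter $\delta_n$, so its coins are still independent. The proofs of Lemmas \ref{lemSpan}, \ref{lemInterval} and \ref{lemRun} use only the coins of $Q_I$, where $I$ is the interval or run in question. So these lemmas hold for intervals and runs of $\omega$. Each event in the union bounds of Lemma \ref{lemFast} involves at most one coin per step. So that lemma holds too, with $2n$ in place of $n$.

The lower bound now follows exactly as in Section \ref{sLower}. For the upper bound, suppose a diagonal of length greater than $2M$ appears. Then it or its mirror image spans an interval of size $M$ in $[n]$. The argument at the end of Section \ref{sUpper}, with Lemma \ref{lemFast} applied to $2M$, gives $\mathbb E[T]\le C\Lambda(\omega)$. This completes the proof of Theorem \ref{thmMain}.\qed

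\end{document}
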